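# Sharp Convergence Bounds and Minimax Estimation for Bivariate Archimax Copulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dietrich and Trutschnig recently constructed a nonparametric CFG type estimator with values in the family $\mathcal C_{am}$ of bivariate Archimax copulas. They proved its strong consistency under a moment condition and two uniform integrability assumptions. We show that it is strongly consistent for every Archimax copula, without any of these assumptions. We then determine the minimax risk over the whole of $\mathcal C_{am}$ for i.i.d. samples with unknown margins. It is of order $n^{-1/2}$ in the uniform metric and of order $n^{-1/2}\log n$ in the metric $D_1$, which compares conditional distributions. One rank-based, $\mathcal C_{am}$-valued estimator attains both rates. Finally, we prove that two Archimax copulas at uniform distance $\eta$ have $D_1$-distance at most $16\sqrt{\eta\log(e/\eta)}$, and that this order is optimal.

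## 1. Introduction

Archimax copulas, introduced by Capéraà, Fougères and Genest [4], combine an Archimedean generator $\psi$ with a Pickands dependence function $A$. Writing $\varphi$ for the pseudo-inverse of $\psi$, they have the form

$$C(x,y)=\psi\big(\ell(\varphi(x),\varphi(y))\big),\qquad \ell(s,t)=(s+t)A\Big(\frac{s}{s+t}\Big).\tag{1}$$

Nonparametric estimation is well developed for extreme-value copulas [3, 10] and for Archimedean copulas [8, 9]. Chatelain, Fougères and Nešlehová [5] treated Archimax copulas with a parametric generator.

The fully nonparametric problem was taken up by Dietrich and Trutschnig [7]. Extending results of Kasper, Fuchs and Trutschnig [11], they showed that uniform convergence in $\mathcal C_{am}\setminus\{M\}$ is equivalent to convergence of the conditional distributions [7, Theorem 2]. Here $M(x,y)=\min\{x,y\}$. They also constructed $\mathcal C_{am}$-valued estimators and proved their strong consistency [7, Theorem 3].

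For their preferred CFG type estimator, that theorem requires $C\ne M$, $\int_0^1|\log\varphi|<\infty$, and uniform integrability of the logarithms of the estimated pseudo-inverses at $0$ and at $1$ [7, Assumptions 2 and 3]. The last two conditions concern the random estimates rather than the model. Neither theorem provides a rate. Rates for checkerboard estimators in metrics sensitive to conditional distributions are studied by Ansari and Wiesel [1], but we know of no minimax result for such metrics on $\mathcal C_{am}$.

The objective of this paper is to remove these assumptions and to find the optimal rates. First, we make the convergence theorem quantitative, with a sharp modulus that is valid on all of $\mathcal C_{am}$. Second, we show that the CFG type estimator of [7], unchanged, is always strongly consistent. The reason is that it depends on the estimated generator only through ratios, and a counting argument controls these ratios.

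Third, and mainly, we prove that the conditional distributions of an arbitrary Archimax copula can be estimated at the rate $n^{-1/2}\log n$. No smoothness or strictness is needed, and the dependence may be arbitrarily strong. The logarithm cannot be removed, even for Archimedean copulas.

Section 2 fixes notation and derives some elementary identities. Section 3 contains the convergence bound and Section 4 the results on estimation. Two longer proofs are given in Appendices A and B.

## 2. Notation and preliminaries

### 2.1. General notation and conventions

We write $f\lesssim g$ if $f\le cg$ for an absolute constant $c$. For a copula $C$, let $\mu_C$ be its doubly stochastic measure and $(U,V)\sim C$. The partial derivatives are $C_x$ and $C_y$, so $C_x(x,\cdot)$ is the conditional distribution function of $V$ given $U=x$. Besides the uniform metric $d_\infty$ we use the metrics of Trutschnig [13],

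$$D_p(C,\tilde C)=\|C_x-\tilde C_x\|_{L^p([0,1]^2)}\quad(1\le p<\infty),\qquad D_\infty(C,\tilde C)=\sup_y\int_0^1|C_x-\tilde C_x|\,dx .$$

They satisfy $D_p^p\le D_1\le D_\infty$. Chatterjee's $\xi(C)=6\iint C_x^2-2$ and Trutschnig's $\zeta_1(C)=3\iint|C_x-y|$ are Lipschitz in $D_1$.

Throughout, we put

$$w=C(x,y),\qquad Q=x-w,\qquad K(t)=\mathbb P[C(U,V)\le t],\qquad \kappa(t)=K(t)-t .$$

Thus $K$ is the Kendall distribution function. Since $C(U,V)\le\min\{U,V\}$, for $x\le t\le y$ we have

$$Q=\mathbb P[U\le x,V>y]\le\mathbb P[C(U,V)\le t<V]=\kappa(t).\tag{2}$$

The same holds with $U$ and $V$ exchanged. Objects belonging to a second copula $\tilde C$ carry a tilde.

### 2.2. Preliminaries on Archimax copulas

In (1), $\psi:[0,\infty)\to[0,1]$ is continuous, convex and non-increasing, with $\psi(0)=1$ and $\psi(\infty)=0$. The function $A$ is convex with $A_M(t):=\max\{t,1-t\}\le A(t)\le1$.

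Let $\tau_A$ be Kendall's $\tau$ of the extreme-value copula of $A$. Put $\alpha=1-\tau_A$, and let $g=1/|\varphi'|$, using the right derivative. By [4] (see also [6]),

$$\kappa=\alpha\varphi g\quad\text{on }(0,1).\tag{3}$$

The function $g$ is non-decreasing, $\varphi g\le1$, and $\kappa(t)+\alpha t$ is non-decreasing. In particular $d_\infty(C,M)\le\alpha$ by (2). If $C\neq M$, then $\alpha>0$ and we set

$$\sigma(x,y)=\int_x^y\frac{dt}{\kappa(t)}=\frac1\alpha\log\frac{\varphi(x)}{\varphi(y)} .$$

Call $C$ *regular* if it has a representation (1), fixed from now on, with the following properties: $\psi$ is smooth on $(0,\infty)$ with $\psi'<0$, and $\ell$ is smooth on $(0,\infty)^2$ with positive partial derivatives.

Regular copulas are $d_\infty$-dense in $\mathcal C_{am}$. Indeed, let $\Theta_j$ have mean $1$ and a smooth density supported in $[1-\frac1j,1+\frac1j]$, and take

$$\psi_j(z)=(1-\tfrac1j)\mathbb E\psi(z\Theta_j)+\tfrac1je^{-z},\qquad \ell_j(s,t)=(1-\tfrac1j)\mathbb E\ell(s\Theta_j,t)+\tfrac1j(s+t).$$

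For regular $C$ define $r=\kappa(w)/\kappa(x)$ and $h=\varphi(y)\,\partial_2\ell/\ell$, where $\ell$ and its derivatives are evaluated at $(\varphi(x),\varphi(y))$. Differentiation and Euler's identity give

$$C_x=\frac{g(w)}{g(x)}\partial_1\ell=r(1-h),\qquad C_y=\frac{g(w)}{g(y)}\partial_2\ell=\frac{\kappa(w)}{\kappa(y)}h.\tag{4}$$

By convexity and homogeneity of $\ell$, the ratio $h/(1-h)$ is strictly increasing in $\varphi(y)/\varphi(x)$. So $h$ is a strictly decreasing function of $\sigma(x,y)$.

The maps $\Phi_tx=\psi(e^{-\alpha t}\varphi(x))$, $t\in\mathbb R$, form the flow of the equation $\dot x=\kappa(x)$. They preserve $\sigma$ and $h$, and $C(\Phi_tx,\Phi_ty)=\Phi_tw$. Integrating $C_y$ along the curve $(\Phi_tx,\Phi_ty)$ yields

$$\mu_C\{(u,v):\ y<v\le\Phi_Ty,\ h(u,v)\le h(x,y)\}=h(x,y)\,(\Phi_Tw-w).\tag{5}$$

**Lemma 1.** *Let $C$ be regular and $x,y,\delta\in(0,1)$.*

*(i) $\varphi(y)\ge Q/g(x)\ge Q\varphi(x)$.*

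*(ii) If $x\le y$, then $\sigma(w,x)\le1$, and $\kappa\le\kappa(x)+\alpha Q\le2\kappa(x)$ on $[w,x]$. In particular $r\le2$.*

*(iii) $\int_0^y \frac{h}{\kappa(x)}dx=\int_x^1\frac{h}{\kappa(y)}dy\le1$.*

*(iv) $\int_0^y\mathbf 1_{\{Q\ge\delta\}}\frac{\alpha}{\kappa(x)}dx\le\log\frac1\delta$ and $\int_x^1\mathbf 1_{\{Q\ge\delta\}}\frac{C_y}{\kappa(y)}dy\le3+2\log\frac1\delta$.*

*Proof.* Subadditivity of $\ell$ and convexity of $\varphi$ give $\varphi(y)\ge\varphi(w)-\varphi(x)\ge Q/g(x)$. This proves (i).

Applied to the extreme-value copula of $A$, inequality (2) reads $x-x^{\ell(1,1)}\le-\alpha x\log x$. Letting $x\to1$ gives $\ell(1,1)\le1+\alpha$. Hence $\sigma(C(x,x),x)=\alpha^{-1}\log\ell(1,1)\le1$. Together with (2) and the monotonicity of $\kappa(t)+\alpha t$, this proves (ii).

The two integrals in (iii) agree because $h$ is a function of $\sigma$. By (4), the second equals $\sigma(C(x,x),x)$.

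By (i), $\alpha\sigma(x,y)\le\log(1/\delta)$ whenever $Q\ge\delta$. This gives the first bound in (iv), and the same bound for the integral of $\alpha/\kappa(y)$ in $y$. It remains to show $C_y\le3h+2\alpha$. We have $C_y\le\partial_2\ell(s,t)$ with $(s,t)=(\varphi(x),\varphi(y))$. If $t\le s/2$, then $\partial_2\ell\le(\ell(s,s)-s)/(s-t)\le2\alpha$. Otherwise $\partial_2\ell=h\ell/t\le3h$. ∎

The next lemma restates the known law of $\varphi(U)/\varphi(V)$ [4]. We include a proof that needs no smoothness.

**Lemma 2.** *For $C\in\mathcal C_{am}\setminus\{M\}$, the variable $Z=\sigma(U,V)$ is integrable, and for $t\in[0,1]$,*

$$\mathbb E\log\max\{t,(1-t)e^Z\}=\alpha^{-1}\log\ell\big(t^\alpha,(1-t)^\alpha\big).$$

*Proof.* For regular $C$, applying (5) to a whole flow curve shows that $\alpha Z$ has distribution function $\frac{d}{dz}\log\ell(e^z,1)$. This extends to all $C\neq M$ by the approximation above, because derivatives of convergent convex functions converge almost everywhere. Thus $\mathbb E(z-Z)_+=\alpha^{-1}\log\ell(e^{\alpha z},1)$.

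Letting $z\to\infty$ shows that $\mathbb EZ=0$, so $\mathbb E\max\{z,Z\}=\mathbb E(z-Z)_+$. Now take $z=\log\frac t{1-t}$. The cases $t\in\{0,1\}$ are immediate. ∎

## 3. Convergence of bivariate Archimax copulas

This section is devoted to the following theorem.

**Theorem 1.** *For all $C,\tilde C\in\mathcal C_{am}$ with $d_\infty(C,\tilde C)\le\eta\le1$,*

$$D_1(C,\tilde C)\le D_\infty(C,\tilde C)\le16\sqrt{\eta\log(e/\eta)} .$$

*Conversely, for every sufficiently small $\eta>0$ there are Archimedean copulas with $d_\infty(C,\tilde C)\le\eta$ and $D_1(C,\tilde C)\gtrsim\sqrt{\eta\log(e/\eta)}$.*

The upper bound is a Landau type interpolation based on one lemma.

**Lemma 3.** *Let $C$ be regular, $y\in(0,1)$ and $\eta\in(0,1]$. Then $C_x(\cdot,y)$ is within $L^1$-distance $\eta$ of a function $k$ of total variation at most $3\log(e/\eta)$.*

*Proof.* If $1-y\le\eta$, take $k=1$. Otherwise choose $x_0$ with $Q(x_0,y)=\eta$, and let $k=1$ on $(0,x_0)$ and $k=C_x(\cdot,y)$ on $[x_0,1)$. Since $Q_x=1-C_x$, the $L^1$-distance is $\eta$.

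In (4), the factor $\partial_1\ell/g(x)$ is non-increasing in $x$. So the positive variation of $k$ is at most $\int_{x_0}^1\partial_x(g(w))/g(x)\,dx$. On this range $g(w)\le g(y)\le1/\varphi(y)$, and Lemma 1(i) gives $g(x)\ge\max\{g(w),\eta/\varphi(y)\}$. The integral is therefore at most $\int_0^1dt/\max\{t,\eta\}=\log(e/\eta)$. Since $0\le k\le1$, the claim follows. ∎

Apply Lemma 3 to the transposed copula, and recall that $C_y$ is monotone in $x$. For regular $C$ and $a\in(0,1)$ this gives

$$\int_a^1\!\int_0^{1-a}|C_y(x+a,y-a)-C_y(x,y)|\,dx\,dy\le6a\log(e/a).\tag{6}$$

*Proof of Theorem 1.* Suppose first that both copulas are regular, fix $y$, and take $k,\tilde k$ from Lemma 3. The integral of $k-\tilde k$ over any interval is at most $4\eta$ in absolute value. Splitting $[0,1]$ into $m$ equal intervals gives

$$\int_0^1|C_x-\tilde C_x|\,dx\le2\eta+4\eta m+6\log(e/\eta)/m .$$

Choose $m=\lceil\sqrt{\log(e/\eta)/\eta}\,\rceil$. The bound passes to all of $\mathcal C_{am}$, because total variation is lower semicontinuous under uniform convergence.

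For the converse, let $m$ be a large integer and $b=4^{-m}$. Let $\varphi(x)=e^{-mx}-e^{-m}$, and let $\tilde\varphi$ interpolate $\varphi$ linearly on the grid $b\mathbb Z$. Then $0\le\tilde\varphi(x)-\varphi(x)\le m^2b^2e^{-mx}$. The two Archimedean copulas therefore satisfy $|\varphi(w)-\varphi(\tilde w)|\le3m^2b^2e^{-m\tilde w}$, and so $d_\infty(C,\tilde C)\le\eta_m:=6mb^2$.

On $[\frac14,\frac12]\times[\frac12,\frac34]$ we have $C_x=e^{-mQ}\in[\frac12,1]$. The slopes of $\tilde\varphi$ form a geometric progression, so $\tilde C_x\in\{0\}\cup e^{-mb\mathbb Z}$ almost everywhere. Hence on this rectangle

$$|C_x-\tilde C_x|\gtrsim m\operatorname{dist}(Q,b\mathbb Z)\gtrsim mb\,\big(1-\cos(2\pi Q/b)\big).$$

There $-Q_y=e^{-m(y-w)}$ is monotone in $y$ and at least $e^{-m}$. By van der Corput's lemma, the integral of the cosine in $y$ is $O(be^m)=o(1)$. Thus $D_1\gtrsim mb\gtrsim\sqrt{\eta_m\log(e/\eta_m)}$. Since $\eta_{m+1}\ge\eta_m/16$, all small $\eta$ are covered. ∎

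## 4. Nonparametric estimation of bivariate Archimax copulas

Let $(X_1,Y_1),(X_2,Y_2),\dots$ have a common continuous distribution function with copula $C\in\mathcal C_{am}$. Let $(U_i,V_i)\sim C$ be the probability integral transforms, and $(R_i,S_i)$ the ranks among the first $n\ge3$ observations. Ties, which can occur only under serial dependence, are broken by the index.

### 4.1. Consistency of the CFG type estimator

We recall the construction of [7, Section 5], normalizing $\varphi(\frac12)=1$. Put $\hat U_i=R_i/(n+1)$ and $\hat V_i=S_i/(n+1)$. Let $K_n$ be the empirical distribution function of

$$W_i=\#\{k:R_k<R_i,\,S_k<S_i\}/(n+1).$$

Then $\varphi_n(t)=\exp\int_t^{1/2}\frac{ds}{K_n(s)-s}$ is the pseudo-inverse of a generator $\psi_n$ [8]. Define

$$B_n(t)=\prod_{i=1}^n\left[\frac{\varphi_n(\frac i{n+1})}{\min\{\varphi_n(\hat U_i)/t,\ \varphi_n(\hat V_i)/(1-t)\}}\right]^{1/n}+4e^{-n}t(1-t),$$

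and let $\check C_n$ be given by (1) with $(\psi_n,B_n)$ in place of $(\psi,A)$. For a positive function $f$ and $\beta>0$, write

$$(f)_\beta(t)=\Big[(t^\beta+(1-t)^\beta)\,f\Big(\frac{t^\beta}{t^\beta+(1-t)^\beta}\Big)\Big]^{1/\beta}.$$

For $\gamma\in[0,1-\frac1n]$, let $A_{\gamma,n}$ be the greatest convex minorant (gcm) of $\min\{(B_n)_{1/(1-\gamma)},1\}$. Let $\varphi_{\gamma,n}$ be the normalized gcm of $\varphi_n^{1-\tau_{A_{\gamma,n}}}$. These two functions define an Archimax copula $C_{\gamma,n}$.

The estimator $C_n^{\mathrm{CFG}}$ is $C_{\gamma,n}$ at the smallest minimizer $\gamma$ of $d_\infty(C_{\gamma,n},\check C_n)$. By [7, Appendix B], it is well defined and belongs to $\mathcal C_{am}\setminus\{M\}$.

**Theorem 2.** *If the sequence is stationary and ergodic, then for every $C\in\mathcal C_{am}$, with probability $1$,*

$$d_\infty(C_n^{\mathrm{CFG}},C)\to0\qquad\text{and}\qquad D_p(C_n^{\mathrm{CFG}},C)\to0\quad\text{for all }p\in[1,\infty].$$

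*Proof.* See Appendix A. ∎

For $C\ne M$, [7, Theorem 2] then gives weak convergence of almost all conditional distributions, and convergence of the transformed generators and Pickands functions. So Theorems 3–5 of [7] hold for the CFG type estimator without their regularity assumptions. For instance, $\varphi(t)\propto e^{1/t}-e$ is now covered, although $\int_0^1|\log\varphi|=\infty$.

### 4.2. A minimax optimal estimator

From now on the observations are i.i.d. For regular $C$, let $\mathcal B_C$ consist of the sets

$$\{(u,v)\in(0,1)^2:\ (u,\,v,\,C(u,v),\,h(u,v))\in J_1\times J_2\times J_3\times J_4\},$$

where the $J_k$ are intervals. Define

$$T_n(C)=\inf_\nu\ \sup_{B\in\mathcal B_C}\ \max\Big\{|\nu(B)-\mu_C(B)|,\ \frac{|\sqrt{\nu(B)}-\sqrt{\mu_C(B)}|}{\sqrt{\log n}}\Big\}.$$

Here $\nu$ runs over the empirical measures of all configurations $z_1,\dots,z_n\in(0,1)^2$ with ranks $(R_i,S_i)$. Following the minimum distance principle, we choose for each of the finitely many rank patterns a regular copula $\hat C_n$ with $T_n(\hat C_n)\le\inf T_n+n^{-1/2}$.

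**Theorem 3.** *(i) For every $n\ge3$, every $p\in[1,\infty)$ and every continuous distribution function with copula $C\in\mathcal C_{am}$,*

$$\mathbb E\,d_\infty(\hat C_n,C)\lesssim\frac1{\sqrt n},\qquad \mathbb E\,D_p(\hat C_n,C)^p\lesssim\frac{\log n}{\sqrt n}.$$

*(ii) For all large $n$ and every estimator $C_n^*$ based on the sample,*

$$\sup\mathbb E\,d_\infty(C_n^*,C)\gtrsim\frac1{\sqrt n},\qquad\sup\mathbb E\,D_p(C_n^*,C)^p\gtrsim4^{-p}\,\frac{\log n}{\sqrt n},$$

*where the suprema are over continuous distribution functions with an Archimedean copula $C$.*

In particular, $\xi(\hat C_n)$ and $\zeta_1(\hat C_n)$ have mean absolute error $\lesssim n^{-1/2}\log n$, uniformly over $\mathcal C_{am}$.

Theorem 1 and the rate in $d_\infty$ would only give $n^{-1/4}\sqrt{\log n}$ in $D_1$. The gain comes from the following deterministic statement, proved in Appendix B.

**Proposition 1.** *Let $C,\tilde C$ be regular and $\varepsilon\ge n^{-1/2}$. If $T_n(C)<\varepsilon/6$ and $T_n(\tilde C)<\varepsilon/6$, then $d_\infty(C,\tilde C)\le\varepsilon$ and $D_1(C,\tilde C)\lesssim\varepsilon\log n$.*

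*Proof of Theorem 3.* (i) Let $C$ be regular, and let $\nu$ be the empirical measure of the $(U_i,V_i)$. The class $\mathcal B_C$ has Vapnik–Chervonenkis dimension at most $8$, so $\mathbb E\sup_B|\nu(B)-\mu_C(B)|\lesssim n^{-1/2}$ (see [2, Section 3]). By the relative deviation inequalities [2, Theorem 5.1], with probability at least $1-2\beta$,

$$\sup_B\big|\sqrt{\nu(B)}-\sqrt{\mu_C(B)}\big|\le2\sqrt{\frac{8\log(2n+1)+\log(4/\beta)}n}.$$

Hence $\mathbb ET_n(C)\lesssim n^{-1/2}$. Now apply Proposition 1 with $\tilde C=\hat C_n$ and $\varepsilon=6T_n(C)+12n^{-1/2}$.

For general $C$, take regular $C_j\to C$. The risk is a finite sum over rank patterns. The probabilities of these patterns converge, since $\mu_{C_j}\to\mu_C$ weakly and ties have probability zero. The losses converge by Theorem 1. So the bounds pass to the limit.

(ii) We use Le Cam's two-point method [14, Chapter 2]. For $d_\infty$, consider the Ali–Mikhail–Haq copula $xy/(1-\theta(1-x)(1-y))$. Its density is $1+O(\theta)$ uniformly, and its distance from $xy$ is at least $\theta/16$. Take $\theta$ a small multiple of $n^{-1/2}$.

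For $D_p$, let $m=\lfloor\frac14\log_2n\rfloor$, $\epsilon=\frac1{4\sqrt n}$, $\theta_0=\frac12$ and $\theta_1=\frac12+\epsilon$. Put

$$\psi_*(z)=\frac1m\sum_{j=1}^m(1-2^{-j}z)_+,\qquad\psi_\theta(z)=(1-\theta)(1-z)_++\theta\psi_*(z).$$

Following the radial representation of [12], let $(X,Y)=-R\,(\Theta,1-\Theta)$. Here $\Theta$ is uniform on $[0,1]$ and independent of $R$, with $\mathbb P[R=1]=1-\theta$ and $\mathbb P[R=2^j]=\theta/m$ for $1\le j\le m$. Then $\mathbb P[X\le-s,Y\le-t]=\psi_\theta(s+t)$ for $s,t\ge0$. So the copula $C^\theta$ is Archimedean with generator $\psi_\theta$, and

$$C_x^\theta=\psi_\theta'(\varphi_\theta(x)+\varphi_\theta(y))/\psi_\theta'(\varphi_\theta(x)).$$

The parameter enters only through the Bernoulli variable $\mathbf 1_{\{R>1\}}$. By Pinsker's inequality, the laws of the two samples have total variation distance at most $\sqrt{2n\epsilon^2}<\frac12$.

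Set $t_j=\psi_*(2^j)$, so that $m-j-1\le mt_j\le m-j$ and $\varphi_\theta(\theta t_j)=2^j$. Both pseudo-inverses are Lipschitz with constant $2m2^m<1/\epsilon$. Let $i=\lfloor m/2\rfloor<j<m$, and take $x\in(\theta_0t_j,\theta_1t_j)$ and $y\in(\theta_1t_i,\theta_0t_0)$. Then

$$2^j-1<\varphi_{\theta_0}(x)<2^j<\varphi_{\theta_1}(x)<2^j+1,\qquad\varphi_{\theta_0}(y)>1,\qquad\varphi_{\theta_1}(y)<2^i .$$

The function $|\psi_\theta'|$ drops by at least one half at $2^j$ and is constant on $(2^j,2^{j+1})$. Therefore $C_x^{\theta_0}\le\frac12$ and $C_x^{\theta_1}=1$ at such points.

These rectangles are disjoint, and their total area is $(1+o(1))m\epsilon/32$. Hence $D_p(C^{\theta_0},C^{\theta_1})^p\gtrsim2^{-p}n^{-1/2}\log n$, and the two-point bound completes the proof. ∎

**Remark.** The lower bound in $D_p$ uses that the margins are unknown. We claim no efficient algorithm for $\hat C_n$ and no rate for $C_n^{\mathrm{CFG}}$, and we do not treat the Pickands type estimator of [7].

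## Appendix A. Strong consistency of the CFG type estimator

Put $Z_{n,i}=\log\varphi_n(\hat U_i)-\log\varphi_n(\hat V_i)$. Since the ranks are permutations, $\sum_iZ_{n,i}=0$ and

$$\log\big(B_n(t)-4e^{-n}t(1-t)\big)=\frac1n\sum_{i=1}^n\log\max\{t,(1-t)e^{Z_{n,i}}\}.\tag{7}$$

In particular $B_n\ge A_M$, and so $0\le\check C_n\le M$. The next lemma replaces the assumptions of [7].

**Lemma 4.** *Let $c_n(s)=\frac1n\#\{i:\min(\hat U_i,\hat V_i)\le s<\max(\hat U_i,\hat V_i)\}$. For every sample and every cell $J=[\frac j{n+1},\frac{j+1}{n+1})$, $0\le j\le n$,*

$$\int_J\frac{c_n(s)}{K_n(s)-s}\,ds\le4\int_J\Big(1+\log\frac2s\Big)ds .$$

*Proof.* On $J$ we have $nc_n=2c$, where $c=\#\{i:S_i\le j<R_i\}$. This vanishes for $j=n$, so let $j<n$. Since $(n+1)W_i\le\min(R_i,S_i)-1$,

$$nK_n(s)\ge\#\{i:\min(R_i,S_i)\le j+1\}\ge j+1+(c-1)_+ .$$

The integrand is thus at most $4+2/(j+1-ns)$. The second summand integrates to $\frac2n\log\frac{n+j+1}{j+1}\le4\int_J\log(2/s)\,ds$. ∎

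*Proof of Theorem 2.* By Theorem 1 it suffices to treat $d_\infty$. For every admissible $\gamma$, the definition of the estimator gives

$$d_\infty(C_n^{\mathrm{CFG}},C)\le d_\infty(C_{\gamma,n},C)+2d_\infty(\check C_n,C).\tag{8}$$

All limits below hold with probability $1$.

*Case $C\ne M$.* By the ergodic theorem, $\hat U_i-U_i$, $\hat V_i-V_i$ and $W_i-C(U_i,V_i)$ tend to $0$ uniformly in $i\le n$, and $K_n\to K$ weakly. By (3), $K$ is the Kendall distribution function of the Archimedean copula with pseudo-inverse $\varphi^{1/\alpha}$. For Archimedean copulas, weak convergence of the Kendall distribution functions is equivalent to convergence of the normalized pseudo-inverses on $(0,1]$ [11, Theorem 4.1]. Thus $\varphi_n\to\varphi^{1/\alpha}$ locally uniformly on $(0,1]$, and $\psi_n(z)\to\psi(z^\alpha)$ uniformly.

Define $Z_{n,i}^\delta$ and $Z^\delta$ like $Z_{n,i}$ and $Z=\sigma(U,V)$, after projecting both arguments onto $[\delta,1-\delta]$. Lemma 4 and (2) give

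$$\limsup_n\frac1n\sum_i|Z_{n,i}-Z_{n,i}^\delta|\le4\int_{[0,\delta]\cup[1-\delta,1]}\Big(1+\log\frac2s\Big)ds,\qquad\mathbb E|Z-Z^\delta|\le4\delta .$$

For fixed $\delta$, the $Z_{n,i}^\delta$ are uniformly bounded, and their empirical law converges weakly to the law of $Z^\delta$. The functions $z\mapsto\log\max\{t,(1-t)e^z\}$ are $1$-Lipschitz. Letting $\delta\to0$, we conclude from (7) and Lemma 2 that $B_n\to(A)_\alpha$ uniformly. Consequently $\check C_n\to C$ uniformly on each $[\delta,1]^2$. Since $0\le\check C_n\le M$, the convergence is uniform on $[0,1]^2$.

Take $\gamma=\tau_A$ in (8), as in [7]. Then $(B_n)_{1/\alpha}\to A$ uniformly, so $A_{\gamma,n}\to A$ and $\tau_{A_{\gamma,n}}\to\tau_A$. The non-increasing functions $f_n=\varphi_n^{1-\tau_{A_{\gamma,n}}}$ therefore converge to $\varphi$ locally uniformly on $(0,1]$.

Any supporting line of $\varphi$ at an interior point, lowered by a positive constant, eventually lies below $f_n$ on all of $[0,1]$. Near $0$ this follows from the monotonicity of $f_n$. Hence $\operatorname{gcm}f_n\to\varphi$ on $(0,1]$, and $C_{\gamma,n}\to C$.

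*Case $C=M$.* Here $R_i=S_i$, so $A_M\le B_n\le A_M+e^{-n}\le2A_M$ and $K_n(s)-s\le2/n$. It follows that $\varphi_n(x-2/n)\ge2\varphi_n(x)$ for $x\ge2/n$, and hence $M-2/n\le\check C_n\le M$. Moreover $A_{0,n}\to A_M$, so $d_\infty(C_{0,n},M)\le1-\tau_{A_{0,n}}\to0$. Use (8) with $\gamma=0$. ∎

## Appendix B. Proof of Proposition 1

Write $\mu=\mu_C$ and

$$L=\log n,\qquad\rho=\varepsilon\sqrt L,\qquad a=50\varepsilon,\qquad\delta=24aL .$$

Note that $\log(e/\varepsilon)\le2L$. Choose configurations $z_i=(u_i,v_i)$ and $\tilde z_i$, with empirical measures $\nu$ and $\tilde\nu$, that witness the two hypotheses. The hypotheses are symmetric in $C$ and $\tilde C$, so every estimate below also holds with their roles exchanged.

### B.1. Reductions

Both configurations have the same ranks. Testing on lower-left quadrants shows that $|u_i-\tilde u_i|$, $|v_i-\tilde v_i|$ and $|C(z_i)-\tilde C(\tilde z_i)|$ are at most $\varepsilon/3$. Testing on quadrants and on sublevel sets of the copulas then gives

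$$d_\infty(C,\tilde C)\le\varepsilon,\qquad\tilde K(t)\le K(t+\varepsilon)+\varepsilon.\tag{9}$$

This proves the first claim. For the second we may assume $\delta<1$.

The two flows satisfy

$$\tilde\Phi_tx+\varepsilon\le\Phi_t(x+a)\qquad(0\le t\le3,\ 0<x<1-a).\tag{10}$$

Indeed, as long as $d(t)=\Phi_t(x+a)-\tilde\Phi_tx$ is at least $\varepsilon$, (9) gives $d'\ge-\varepsilon-d$. Therefore $d(t)+\varepsilon\ge51\varepsilon e^{-t}>2\varepsilon$. The same argument proves (10) with both flows equal.

We will also use a telescoping bound. If $f$ is non-decreasing on an interval, $0\le f\le1$ and $0<b\le2a$, then

$$\int\mathbf 1_{\{f(t+b)\ge\varepsilon^2\}}\Big(1-\frac{f(t)}{f(t+b)}\Big)dt\le2\int\log\frac{f(t+b)+\varepsilon^2}{f(t)+\varepsilon^2}\,dt\lesssim\varepsilon L.\tag{11}$$

Transposition preserves the hypotheses. So it suffices to bound the integral of $|C_x-\tilde C_x|+|C_y-\tilde C_y|$ over $\{x<y\}$. Let

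$$\Omega=\{(x,y):\ y-x\ge\delta,\ Q\ge\delta,\ \tilde Q\ge\delta\}.$$

The strip $0<y-x<\delta$ has area at most $\delta$. At the other points of $\{x<y\}\setminus\Omega$, both $Q$ and $\tilde Q$ are at most $2\delta$. Since $1-C_x=Q_x$ and $C_y=-Q_y$, the integral of $(1-C_x)+C_y$ over $\{Q\le2\delta\}$ is at most $4\delta$. Thus only $\Omega$ remains.

On $\Omega$ we have $x\ge\delta$ and $y\le1-\delta$. By (2), $\kappa\geq\delta$ and $\tilde\kappa\ge\delta$ on $[x,y]$. A superscript $\sharp$ denotes evaluation at $(x+a,y-a)$. Note that $|\tilde w^\sharp-w|\le a+\varepsilon$.

### B.2. Comparison of $h$ and $\tilde h$

Fix $(x,y)\in\Omega$ and put

$$f(t)=\Phi_tw-w,\qquad\Lambda(x)=1+\log\frac{2(\Phi_3x-\Phi_{-1}x)}{\kappa(x)} .$$

Lemma 1(ii) and $\kappa'\ge-1$ give

$$\kappa(x)/2\le\Phi_1x-x\le f(2)\le f(3)\le\Phi_3x-\Phi_{-1}x .$$

So $1\le\Lambda\le2L$ on $\Omega$, and $\log(f(3)/f(2))\le\Lambda$. Substituting $x=\Phi_t(\frac12)$ and using $1+\log u\le u$ gives

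$$\int_0^1\Lambda\le2\int_{\mathbb R}\big(\Phi_{t+3}(\tfrac12)-\Phi_{t-1}(\tfrac12)\big)dt=8 .$$

Let $\theta=\tilde\sigma(y-a,y+a)$ and $\vartheta=\theta+\sigma(x,x+2a)$. Since $\kappa',\tilde\kappa'\ge-1$,

$$\vartheta\le\frac{4a}{\tilde\kappa(y-a)}+\frac{4a}{\kappa(x)}\le\frac1\Lambda .$$

The interval $[2,3]$ contains at least $1/(2\vartheta)$ consecutive intervals of length $\vartheta$. So some $T\in[2,3-\vartheta]$ satisfies $f(T+\vartheta)\le e^{2\vartheta\Lambda}f(T)$.

Let $B$ be the set in (5), so that $\mu(B)=hf(T)$. Let $\tilde B$ be the corresponding set for $\tilde C$, with base point $(x+a,y-a)$ and time $T+\theta$.

If $z_i\in B$, then $v_i=\Phi_ty$ and $u_i\le\Phi_tx$ for some $t\in(0,T]$. By (10),

$$\tilde u_i\le\tilde\Phi_t(x+a),\qquad\tilde\Phi_t(y-a)\le\tilde v_i\le\tilde\Phi_T(y+a)=\tilde\Phi_{T+\theta}(y-a).$$

Thus $\tilde z_i\in\tilde B$. It follows that $\sqrt{\mu(B)}\le\sqrt{\tilde\mu(\tilde B)}+\rho$, and hence $\mu(B)\le\tilde\mu(\tilde B)+2\rho\sqrt{\mu(B)}$.

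Next, (9) and (10) give

$$\tilde\Phi_{T+\theta}\tilde w^\sharp\le C\big(\Phi_{T+\theta}(x+2a),\Phi_{T+\theta}y\big)+\varepsilon\le\Phi_{T+\vartheta}w+\varepsilon .$$

By (5), therefore, $\tilde\mu(\tilde B)\le\tilde h^\sharp\,(f(T+\vartheta)+2a)$. Dividing by $f(T)\ge\kappa(x)/2$ yields

$$(h-\tilde h^\sharp)_+\lesssim\varepsilon\Lambda(x)\Big(\frac h{\kappa(x)}+\frac{\tilde h^\sharp}{\tilde\kappa(y-a)}\Big)+\rho\sqrt{\frac h{\kappa(x)}}.\tag{12}$$

By Lemma 1(iii) and the Cauchy–Schwarz inequality, the right side has integral $\lesssim\varepsilon L$ over $\Omega$. Also $\iint_\Omega|\tilde h^\sharp-\tilde h|\le2a$, because $\tilde h$ takes values in $[0,1]$ and is monotone on each line $x+y=\mathrm{const}$. By symmetry,

$$\iint_\Omega|h-\tilde h|\lesssim\varepsilon L.\tag{13}$$

### B.3. Comparison of $C_y$ and $\tilde C_y$

With $q=\kappa(w)/\kappa(y)$ we have $C_y=qh$, and so

$$C_y-\tilde C_y^\sharp\le\min\{q,\tilde q^\sharp\}\,(h-\tilde h^\sharp)_++C_y\,(1-\tilde q^\sharp/q)_+.\tag{14}$$

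By (12) and $r\le2$, the first term is

$$\lesssim\varepsilon\Lambda(x)\Big(\frac{C_y}{\kappa(x)}+\frac{\tilde C_y^\sharp}{\tilde\kappa(y-a)}\Big)+\rho\sqrt{\frac{C_y}{\kappa(y)}} .$$

Integrate first in $y$, using $\int_x^1C_y\,dy\le\kappa(x)$, the bound $\tilde Q^\sharp\ge\delta$ and Lemma 1(iv). Then use $\int\Lambda\le8$. The result is $\lesssim\varepsilon L+\rho\sqrt L=2\varepsilon L$.

For the second term, (9) gives $\tilde\kappa(y-a)\le\kappa(y)+2a$. If $w>2a$, it also gives $\tilde\kappa(\tilde w^\sharp)\ge\kappa(w-2a)-4a$. Put $g=0$ on $(-\infty,0]$. Then (3) and the monotonicity of $\varphi$ yield

$$\Big(1-\frac{\tilde q^\sharp}q\Big)_+\le\Big(1-\frac{g(w-2a)}{g(w)}\Big)+\frac{4a}{\kappa(w)}+\frac{2a}{\kappa(y)} .$$

After multiplication by $C_y$, the last two summands have integral $\lesssim\varepsilon L$, by Lemma 1(iii) and (iv).

For the first summand, points with $C_y<\varepsilon$ contribute at most $\varepsilon$. At the other points, (4) gives $g(w)/g(x)\ge C_y\ge\varepsilon$. For fixed $x$, substitute $dw=C_y\,dy$ and apply (11) to $g/g(x)$ on $(-\infty,x]$.

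So the right side of (14) has integral $\lesssim\varepsilon L$. By (6) and symmetry, $\iint_\Omega|C_y-\tilde C_y|\lesssim\varepsilon L$.

### B.4. Comparison of $C_x$ and $\tilde C_x$

By (4) and Lemma 1(ii),

$$|C_x-\tilde C_x|\le\min\{1-h,1-\tilde h\}\,|r-\tilde r|+2|h-\tilde h| .$$

In view of (13) and symmetry, it remains to prove

$$\iint_\Omega\min\{1-h,1-\tilde h\}\,(r-\tilde r)_+\lesssim\varepsilon L.\tag{15}$$

*Step 1: $r$ is a ratio of masses.* Let $E(t,y)=\{(u,v)\in(0,1)^2:C(u,v)\le t,\ v>y\}$ and $N(t,y)=\mu(E(t,y))$. For $0<t<y<1$, integrate $C_y$ along the level curve $C=t$. On this curve $h$ depends only on $\sigma(t,v)$. Hence

$$N(t,y)=\kappa(t)J(t,y),$$

where $J$ is a non-increasing function of $\sigma(t,y)$. By (2), $N\le J\le1$.

For $(x,y)\in\Omega$ let $\Delta=\sigma(w,x)\le1$ and $y'=\Phi_\Delta y$. Put $B_0=E(w,y)$ and $B_0'=E(x,y')$. Since $\sigma(x,y')=\sigma(w,y)$, we have $r=\mu(B_0)/\mu(B_0')$.

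On the arc of the level curve $C=w$ with $v\ge y$, we have $h(u,v)\le h(x,y)$ and $C_y\,dv=-C_x\,du$. So (4) gives

$$\mu(B_0)\ge\kappa(w)(1-h)\Delta,\qquad\mu(B_0\setminus B_0')\le\kappa(w)h\Delta .$$

Lemma 1(ii) gives $\Delta\ge Q/(2\kappa(x))$. Consequently,

$$\mu(B_0)\ge\tfrac12C_xQ,\qquad\mu(B_0')\ge\kappa(x)(1-h)\Delta\ge\tfrac12(1-h)Q.\tag{16}$$

Using $Q_x=1-r+rh$ and $r-1\le\alpha Q/\kappa(x)$, we also obtain

$$(1-h)\frac{\mu(B_0\triangle B_0')}{\mu(B_0')}\le(1-r)_++2rh\le3Q_x+\frac{2\alpha Q}{\kappa(x)} .$$

Define

$$\mathcal E=\frac{\rho\sqrt{\mu(B_0\triangle B_0')}+\rho^2}{\mu(B_0')} .$$

The last two bounds, the Cauchy–Schwarz inequality and Lemma 1(iv) give

$$\iint_\Omega(1-h)\mathcal E\lesssim\rho\Big(\iint_\Omega\Big(\frac{Q_x}Q+\frac\alpha{\kappa(x)}\Big)\Big)^{1/2}+\frac{\rho^2}\delta\lesssim\varepsilon L.\tag{17}$$

*Step 2: empirical ratios.* Let $B,B'$ be sets of the form $E(\cdot,\cdot)$ with $\mu(B')>0$ and $r^*:=\mu(B)/\mu(B')\le2$. Put $\hat r(B,B')=\min\{2,\nu(B)/\nu(B')\}$, with value $2$ if $\nu(B')=0$. We claim that

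$$|\hat r(B,B')-r^*|\lesssim\frac{\rho\sqrt{\mu(B\triangle B')}+\rho^2}{\mu(B')}.\tag{18}$$

This is trivial if $\mu(B')\le4\rho^2$. Otherwise $\nu(B')\ge\mu(B')/4$, and we write

$$\nu(B)-r^*\nu(B')=(\nu-\mu)(B\setminus B')-(\nu-\mu)(B'\setminus B)+(1-r^*)(\nu-\mu)(B').$$

Each of these three sets is a disjoint union of at most two members $G$ of $\mathcal B_C$, and $|(\nu-\mu)(G)|\le2\rho\sqrt{\mu(G)}+\rho^2$. Since $(1-r^*)^2\mu(B')\le\mu(B\triangle B')$, the claim follows.

Now take

$$B=E(w-a,y+a)\subset B_0,\qquad B'=E(x+\varepsilon,\min\{y',\tilde y'\}-\varepsilon)\supset B_0' .$$

Then $z_i\in B$ implies $\tilde z_i\in\tilde B_0$, and $\tilde z_i\in\tilde B_0'$ implies $z_i\in B'$. So $\hat r(B,B')$ is at most the corresponding empirical ratio of $\tilde B_0$ and $\tilde B_0'$ under $\tilde\nu$. Moreover $r^*\le r$, and

$$\frac{\mu(B\triangle B')}{\mu(B')}=1-r^*+\frac{2\mu(B\setminus B')}{\mu(B')}\le r-r^*+\frac{\mu(B_0\triangle B_0')}{\mu(B_0')} .$$

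Apply (18) to both models, and use $2\rho\sqrt{(r-r^*)/\mu(B_0')}\le r-r^*+\mathcal E$. This gives

$$(r-\tilde r)_+\lesssim r-r^*+\mathcal E+\tilde{\mathcal E}.$$

By (17) for both models, (15) reduces to bounding the integral of $(1-h)(r-r^*)=C_x(1-r^*/r)$.

*Step 3: the cost of the shifts.* Let $t=\Delta$ if $y'\le\tilde y'$, and $t=\tilde\Delta$ otherwise. By (10),

$$x+\varepsilon\le\Phi_t(w+2a),\qquad\min\{y',\tilde y'\}-\varepsilon\ge\Phi_t(y-2a).$$

Hence $\mu(B')\le\kappa(x+\varepsilon)J(w+2a,y-2a)$. Also $\kappa(x)/\kappa(x+\varepsilon)\ge g(x)/g(x+\varepsilon)$. Therefore

$$1-\frac{r^*}r\le\Big(1-\frac{N(w-a,y+a)}{N(w,y)}\Big)+\Big(1-\frac{J(w,y)}{J(w+2a,y-2a)}\Big)+\Big(1-\frac{g(x)}{g(x+\varepsilon)}\Big).$$

Points with $C_x<\varepsilon$ contribute at most $\varepsilon$ to the integral. At the other points, (16) gives $J(w,y)\ge N(w,y)\ge\varepsilon^2$.

For the first two summands, substitute $dw=C_x\,dx$ and apply (11) to $N$ and $J$ along the lines $w+y=\mathrm{const}$. For the third, fix $y$ and apply (11) to $\varphi(y)g$ on $(0,y]$. This function is at most $1$, and by Lemma 1(i) it is at least $\delta$ at $x$.

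Each contribution is $\lesssim\varepsilon L$. This proves (15), and with it Proposition 1. ∎
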